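\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calL}{\mathcal L}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\nn}{\mathfrak n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A Central Limit Theorem in total variation,\\
and all other conditional limit laws,\\
for a two-color randomly reinforced urn}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Keywords}: randomly reinforced urns, almost sure conditional convergence, total variation, stable laws, self-decomposability.

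\medskip
\noindent{\bf AMS Subject Classification}: 60F05, 60J80, 60E07

\begin{abstract}
We find the necessary and sufficient condition for a two-color randomly reinforced urn to have a non-degenerate limit composition. Under this condition alone, we approximate the conditional distribution of the limit given the past, almost surely and in total variation, by an explicit infinitely divisible law. It follows that the Central Limit Theorem with norming $\sqrt n$ holds exactly when the reinforcements have finite second moments, and that it then holds in total variation. We also identify all the limit laws arising from other normings, and the exact rate of the Gaussian approximation when third moments are finite.
\end{abstract}

\section{Introduction}
An urn starts with $x>0$ black and $y>0$ white balls. At each step a ball is drawn and put back, and the color just seen is increased by a random non-negative amount, whose distribution is $\mu$ for black and $\nu$ for white. This scheme is the Randomly Reinforced Urn (RRU) of \cite{MPS}. It serves as a model for learning \cite{Beggs} and as a response-adaptive design for clinical trials \cite{MF}. Our subject is the proportion $Z_n$ of black balls after $n$ draws, and its distance from the limit $Z_\infty$.

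Aletti, May and Secchi \cite{AMS}, extending work of Crimaldi \cite{Crimaldi}, considered reinforcements with bounded supports and a common mean. They proved that the conditional distribution of $\sqrt n(Z_n-Z_\infty)$ given the past converges weakly, with probability one, to a Gaussian law. Boundedness was relaxed to moments of order $2+\epsilon$ by Berti, Crimaldi, Pratelli and Rigo \cite{BCPR}, who allow time-dependent reinforcements, and by Zhang \cite{Zhang14}, who gives a functional version. For Gaussian limits under second moment conditions, see the remarks in \cite{BCPR} and the conditional limit theorem used in \cite{Zhang22}. All these results concern weak convergence and finite variances.

In this paper we describe the fluctuations of \emph{every} RRU whose limit lies in $(0,1)$, and we do so in total variation. The description shows that finite second moments are necessary and sufficient for the theorem of \cite{AMS}. It also tells exactly when a different norming produces a limit, which is then Gaussian or stable. Under third moments we obtain the exact rate of convergence. We keep to the identically distributed reinforcements of \cite{AMS}; time-dependent reinforcements and functional limits are not treated.

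A by-product concerns the limit itself. Its absolute continuity, left open in \cite{AMS}, was proved in \cite{ZHCC} for integer-valued urns under the $L\log L$ condition; see also \cite{Janson}, where triangular urns with real-valued replacements are studied under power moment assumptions. Both papers show that problems arise when $L\log L$ fails. We give the exact condition for a non-degenerate limit, prove that it always yields a strictly positive density, and exhibit an urn with equal means whose proportions do not converge.

Our starting point is the embedding of Athreya and Karlin \cite{AK}, applied to the RRU in \cite{Athreya,ZHCC}, together with Grey's form \cite{Grey} of the Seneta--Heyde norming. Stable fluctuations around a branching process limit go back to Heyde \cite{Heyde}, and the self-decomposability of such limits is discussed in \cite{BS}. We combine these ideas with a comparison of Laplace exponents which requires no regularity of the tails, and we use unimodality to pass to total variation.

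Section 2 fixes the model and the notation. Section 3 contains the statements and Section 4 their proofs. In a closing remark, the same circle of ideas settles a conjecture of Zhang \cite{Zhang22} on reducible urns.

\section{Model description and notations}
Let $\mu$ and $\nu$ be probability distributions on $[0,\infty)$, neither of them concentrated at $0$, with means $m_\mu,m_\nu\in(0,\infty]$. We write $\mu_k$ and $\nu_k$ for their $k$-th moments. Take i.i.d.\ variables $\{U_n\}$, uniform on $[0,1]$, and, independently, i.i.d.\ vectors $\{(R_X(n),R_Y(n))\}$ with marginals $\mu$ and $\nu$. Starting from $X_0=x>0$ and $Y_0=y>0$, put
\[
D_n=X_n+Y_n,\qquad Z_n=X_n/D_n,\qquad \delta_{n+1}=1_{\{U_{n+1}\le Z_n\}},
\]
\[
X_{n+1}=X_n+R_X(n+1)\delta_{n+1},\qquad Y_{n+1}=Y_n+R_Y(n+1)(1-\delta_{n+1}).
\]
The $\sigma$-field $\calA_n$ is generated by $U_i,R_X(i),R_Y(i)$ for $i\le n$. The limit of $Z_n$, when it exists, is $Z_\infty$. We use $\calL(\,\cdot\,|\calA_n)$ for conditional distributions, $\dtv(\pi,\pi')=\sup_B|\pi(B)-\pi'(B)|$ for the total variation distance, and $\ell(z)=\log(z/(1-z))$.

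Define
\[
\psi_\mu(u)=\int(1-e^{-ur})\,\mu(dr),\qquad
J(u)=\int_u^1\Big(\frac1{\psi_\mu(t)}-\frac1{\psi_\nu(t)}\Big)dt ,
\]
where, here and below, objects indexed by $\nu$ are defined like those indexed by $\mu$. Our basic condition is
\begin{equation}\tag{N}
m_\mu=m_\nu=m<\infty,\quad\text{and}\quad J(0):=\lim_{u\downarrow0}J(u)\ \text{ exists and is finite.}
\end{equation}
Theorem \ref{thm:limit} will show that (N) is equivalent to the existence of $Z_\infty\in(0,1)$. Condition (N) holds if $\mu=\nu$ has finite mean. It also holds if the means agree and $r\log^+r$ is integrable under $\mu$ and $\nu$. Indeed $\psi_\mu(u)\sim mu$ as $u\to0$, and $\int_0^1(ur-1+e^{-ur})u^{-2}du\le r(1+\log^+r)$, so in that case
\begin{equation}\label{eq:LlogL}
0\le\int_0^1\Big(\frac m{\psi_\mu(u)}-\frac1u\Big)du<\infty ,
\end{equation}
and likewise for $\nu$.

When the means are finite, set
\[
V_\mu(t)=\int r\min(r,t)\,\mu(dr),\qquad V=V_\mu+V_\nu .
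\]
The function $V_\mu$ is increasing and concave, its right derivative is $V_\mu'(t)=\int_{(t,\infty)}r\,\mu(dr)$, and $V_\mu(t)=o(t)$ at infinity. The equation
\[
a_n^2=nV(a_n)
\]
therefore has a unique positive solution, and $a_n\to\infty$, $a_n/n\to0$. Under (N) we define the $\calA_n$-measurable centering $C_n\in(0,1)$ by
\begin{equation}\label{eq:Cn}
\ell(C_n)=\ell(Z_n)+\log\frac{\psi_\mu(1/a_n)}{\psi_\nu(1/a_n)}+m\big(J(1/a_n)-J(0)\big).
\end{equation}
Observe that $C_n-Z_n\to0$, and that $C_n=Z_n$ if $\mu=\nu$.

\section{Main results}
As in \cite{AMS}, let $K_n(\omega,\cdot)=\calL(\sqrt n(Z_n-Z_\infty)|\calA_n)(\omega)$. We begin with the sharp form of the Central Limit Theorem of that paper.

\begin{theorem}\label{thm:clt}
Assume $m_\mu=m_\nu=m<\infty$.
\begin{itemize}
\item[(i)] Let $\mu_2+\nu_2<\infty$ and $H=m^{-2}(Z_\infty\nu_2+(1-Z_\infty)\mu_2)$. Then, almost surely,
\[
\dtv\big(K_n,\,N(0,HZ_\infty(1-Z_\infty))\big)\to0 .
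\]
\item[(ii)] Let $\mu_2+\nu_2=\infty$, and suppose that $Z_\infty$ exists almost surely. Then, for almost every $\omega$, $K_n(\omega,[-t,t])\to0$ for all $t>0$.
\end{itemize}
\end{theorem}

This is a consequence of an approximation valid for all urns with a non-degenerate limit. Let $L_{\mu,n}$ and $L_{\nu,n}$ be independent L\'evy processes without negative jumps, with $\bE e^{-\lambda L_{\mu,n}(t)}=e^{tG_{\mu,n}(\lambda)}$ for $\lambda\ge0$, where
\[
G_{\mu,n}(\lambda)=n\int_0^\infty\Big(e^{-\lambda w/a_n}-1+\frac{\lambda w}{a_n}e^{-w/a_n}\Big)\frac{V_\mu'(w)}{w^2}\,dw .
\]
For $z\in(0,1)$, let $\Pi_n(z)$ be the distribution of $zL_{\nu,n}(1-z)-(1-z)L_{\mu,n}(z)$.

\begin{theorem}\label{thm:main}
Assume {\rm(N)}. Then, almost surely,
\[
\dtv\Big(\calL\Big(\frac{mn}{a_n}(C_n-Z_\infty)\Big|\calA_n\Big),\ \Pi_n(Z_\infty)\Big)\to0 .
\]
Moreover, for each $z\in(0,1)$, every subsequence of $\{\Pi_n(z)\}$ has a further subsequence converging in total variation to an absolutely continuous law.
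\end{theorem}

Thus $a_n/n$ is always the exact order of the conditional spread of $Z_\infty$. Whether a limit law exists depends on the following condition.
\begin{itemize}
\item[(R)] For some $\alpha\in[1,2]$, the function $V$ is regularly varying at infinity with index $2-\alpha$. If $\alpha<2$, then in addition $V_\mu(t)/V(t)$ has a limit $p\in[0,1]$ as $t\to\infty$.
\end{itemize}
Let $\zeta$ and $\zeta'$ be independent copies of the stable process with
\[
\log\bE e^{-\lambda\zeta(t)}=
\begin{cases}
t\gamma\lambda^\alpha,\quad \gamma=\dfrac{\Gamma(3-\alpha)}{\alpha(\alpha-1)}, & 1<\alpha\le2,\\[2mm]
t(\lambda\log\lambda-\lambda), & \alpha=1,
\end{cases}
\]
and let $\Pi(z)$ be the distribution of $z\zeta'((1-p)(1-z))-(1-z)\zeta(pz)$.

\begin{theorem}\label{thm:all}
Assume {\rm(N)}. If {\rm(R)} holds, then almost surely, in total variation,
\begin{align*}
\calL\big(mn\,\sigma_n^{-1}(Z_n-Z_\infty)\,\big|\calA_n\big)&\to N(0,1) &&\text{if }\alpha=2,\\
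\calL\big(mn\,a_n^{-1}(Z_n-Z_\infty)\,\big|\calA_n\big)&\to\Pi(Z_\infty) &&\text{if }1<\alpha<2,\\
\calL\big(mn\,a_n^{-1}(C_n-Z_\infty)\,\big|\calA_n\big)&\to\Pi(Z_\infty) &&\text{if }\alpha=1,
\end{align*}
where $\sigma_n^2=nZ_n(1-Z_n)\big((1-Z_n)V_\mu(a_n)+Z_nV_\nu(a_n)\big)$.

If {\rm(R)} fails, then for almost every $\omega$ no choice of centering constants and positive scaling constants makes $\calL(Z_\infty|\calA_n)(\omega)$ converge weakly to a non-degenerate law.
\end{theorem}

For instance, if $\mu(t,\infty)\sim c_\mu t^{-\alpha}$ and $\nu(t,\infty)\sim c_\nu t^{-\alpha}$ with $1<\alpha<2$, then $p=c_\mu/(c_\mu+c_\nu)$ and the fluctuations have order $n^{1/\alpha-1}$.

We turn to the speed of convergence in the Gaussian case. Put $k_{\mu,2}=\mu_2/m$ and $k_{\mu,3}=\frac32k_{\mu,2}^2+\mu_3/(2m)$, and let
\begin{gather*}
v(z)=z(1-z)\big((1-z)k_{\mu,2}+zk_{\nu,2}\big),\qquad \chi(z)=z(1-z)(k_{\mu,2}-k_{\nu,2}),\\
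\kappa(z)=z(1-z)\big((1-z)^2k_{\mu,3}-z^2k_{\nu,3}\big).
\end{gather*}
With $N$ a standard Gaussian variable, define
\[
\Delta(z)=\frac12\,\bE\Big|\frac{\kappa(z)}{6v(z)^{3/2}}(N^3-3N)-\frac{\chi(z)}{v(z)^{1/2}}(N^3-2N)\Big| .
\]

\begin{theorem}\label{thm:rate}
Assume $m_\mu=m_\nu=m$ and $\mu_3+\nu_3<\infty$. Then, almost surely,
\[
\sqrt{mn}\ \dtv\Big(\calL\Big(\sqrt{D_n/v(Z_n)}\,(Z_n-Z_\infty)\Big|\calA_n\Big),N(0,1)\Big)\to\Delta(Z_\infty)>0 .
\]
\end{theorem}

The last theorem shows that condition (N) cannot be weakened.

\begin{theorem}\label{thm:limit}
\begin{itemize}
\item[(i)] Under {\rm(N)}, $Z_n$ converges almost surely. The limit $Z_\infty$ has a strictly positive, locally Lipschitz density on $(0,1)$. This density is real analytic if $\mu$ or $\nu$ has a finite exponential moment.
\item[(ii)] If {\rm(N)} fails, then $Z_n$ converges to a point of $(0,1)$ with probability zero. When both means are finite, almost surely $Z_n\to0$ if $J(0+)=+\infty$, $Z_n\to1$ if $J(0+)=-\infty$, and $Z_n$ has no limit if $J$ has no limit in $[-\infty,\infty]$ at $0$.
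\end{itemize}
\end{theorem}

\section{Proofs and auxiliary results}
After two lemmas we prove Theorem \ref{thm:limit}, since its proof provides the representation of $Z_\infty$ on which the other theorems rest.

A variable $T$ is \emph{self-decomposable} if, for every $c\in(0,1)$, it is distributed as $cT$ plus an independent variable. We use the following facts, for which see \cite[Section 15, Theorems 27.13 and 53.1]{Sato}. The class of self-decomposable laws is closed under affine maps, convolutions and weak limits. It contains the infinitely divisible laws with L\'evy measure $k(w)w^{-1}dw$ on $(0,\infty)$ and $k$ decreasing. Its non-degenerate members are absolutely continuous and, by Yamazato's theorem \cite{Yamazato}, unimodal. The first lemma collects some classical consequences.

\begin{lemma}\label{lem:tv}
\begin{itemize}
\item[(a)] If self-decomposable laws converge weakly to a non-degenerate law, then the limit is absolutely continuous and the convergence holds in total variation.
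\end{itemize}
Suppose now that $T_n\to T$ in total variation, with $T$ absolutely continuous.
\begin{itemize}
\item[(b)] Let the measurable functions $f_n$ be eventually $C^1$ on each compact interval, with $f_n(0)\to c_0$ and $f_n'\to c_1\neq0$ locally uniformly. Then $f_n(T_n)\to c_0+c_1T$ in total variation.
\item[(c)] Let $T_n'$ be independent of $T_n$ and converge weakly to $T'$, independent of $T$. Then $T_n+T_n'\to T+T'$ in total variation.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The limit is self-decomposable, hence absolutely continuous. It suffices to consider subsequences along which the modes converge in $[-\infty,\infty]$. On a compact interval to the left (right) of their limit, the distribution functions are eventually convex (concave), and they converge pointwise. So their derivatives converge almost everywhere to the limiting density, and Scheff\'e's lemma applies.

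(b), (c) Measurable maps and convolutions do not increase $\dtv$. We may therefore take $T_n=T$ and, by approximation in $L^1$, assume that $T$ has a continuous density with compact support. The densities of $f_n(T)$ and of $T+T_n'$ then converge pointwise, and we use Scheff\'e's lemma again.
\end{proof}

Suppose that both means are finite. Let $S_j=x+R_1+\dots+R_j$, with $R_i$ i.i.d.\ of law $\mu$, and let $E_0,E_1,\dots$ be standard exponential variables, independent of each other and of the walk. The process $X(t)$ visits $S_0,S_1,\dots$ in turn, and spends time $E_j/S_j$ at the $j$-th state. It does not explode, because $S_j\sim m_\mu j$. Construct $Y(t)$ independently from $y$ and $\nu$. By the lack of memory of the exponential law, $(X(t),Y(t))$ observed at the successive ends of holding times is distributed as $\{(X_n,Y_n)\}$, and we identify the two sequences. Both colors are drawn infinitely often. Hence, if $m_\mu=m_\nu=m$, the strong law for the two walks gives
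\begin{equation}\label{eq:slln}
D_n/n\to m\quad\text{almost surely.}
\end{equation}

In statements about one color we drop the index $\mu$ and write $m=m_\mu$. Since $\psi(u)\le\min(mu,1)$, the relation
\begin{equation}\label{eq:phi}
m\int_1^{\phi(\lambda)}\frac{du}{\psi(u)}=\log\lambda
\end{equation}
defines an increasing bijection $\phi=\phi_\mu$ of $(0,\infty)$, and
\begin{equation}\label{eq:ode}
m\lambda\phi'(\lambda)=\psi(\phi(\lambda)).
\end{equation}
In particular $\lambda\phi'(\lambda)/\phi(\lambda)\to1$ as $\lambda\to0$, so that
\begin{equation}\label{eq:rv}
\phi(c\lambda)/\phi(\lambda)\to c\quad\text{as }\lambda\to0,\ \text{locally uniformly in }c>0 .
\end{equation}
The martingale argument in the next lemma is that of \cite{Grey}.

\begin{lemma}\label{lem:branch}
Almost surely $\phi(e^{-mt})X(t)$ converges to a limit $\xi(x)\in(0,\infty)$. This limit is self-decomposable, and $\bE e^{-\lambda\xi(x)}=e^{-x\phi(\lambda)}$. For every $k\ge1$,
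\begin{equation}\label{eq:split}
\log\xi(x)=-m\sum_{j<k}E_j/S_j+\Theta_k ,
\end{equation}
where $\Theta_k$ is a function of the walk $\{S_j\}$ and of $E_k,E_{k+1},\dots$
\end{lemma}

\begin{proof}
By \eqref{eq:ode}, the function $f(t,s)=\exp(-s\phi(\lambda e^{-mt}))$ satisfies
\[
\partial_tf(t,s)+s\int\big(f(t,s+r)-f(t,s)\big)\mu(dr)=0 .
\]
So $f(t,X(t))$ is a bounded martingale. The choice $\lambda=1$ gives the existence of $\xi(x)\in[0,\infty]$. By \eqref{eq:rv}, for general $\lambda$ the martingale tends to $e^{-\lambda\xi(x)}$, which yields the Laplace transform. Letting $\lambda\to0$ and $\lambda\to\infty$ shows that $0<\xi(x)<\infty$.

As $e^{-x\phi}$ is a Laplace transform for every $x>0$, $\phi$ is a Bernstein function. So is the composition $\psi\circ\phi$, and hence so is
\[
\phi(\lambda)-\phi(c\lambda)=\int_c^1\psi(\phi(t\lambda))\frac{dt}{mt},\qquad 0<c<1,
\]
which vanishes at $0$. This proves self-decomposability. Finally, with $t_k=\sum_{j<k}E_j/S_j$, relation \eqref{eq:rv} gives $\xi(x)=e^{-mt_k}\lim_t\phi(e^{-mt})X(t_k+t)$, which is \eqref{eq:split}.
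\end{proof}

The corresponding limit for the white balls will be called $\eta(y)$.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
\emph{Case 1: an infinite mean,} say $m_\mu=\infty$. Build the urn so that the successive black reinforcements are $R_1,R_2,\dots$ On the event that $Z_n$ converges in $(0,1)$, black is almost surely drawn infinitely often. The $j$-th black draw multiplies $X_n/Y_n$ by $S_j/S_{j-1}$, so this ratio must tend to $1$. But Kesten \cite{Kesten} proved that i.i.d.\ non-negative variables with infinite mean satisfy $\limsup R_j/(R_1+\dots+R_{j-1})=\infty$ almost surely. The event is therefore null.

\emph{Case 2: finite means.} We have $\log\phi(\lambda)\sim\log\lambda$ at $0$, so Lemma \ref{lem:branch} gives
\begin{equation}\label{eq:loggrowth}
\log X(t)\sim m_\mu t,\qquad\log Y(t)\sim m_\nu t .
\end{equation}
If the means differ, this proves (ii), because $J(u)\sim(m_\mu^{-1}-m_\nu^{-1})\log(1/u)$. If they both equal $m$, then
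\[
\log\frac{X(t)}{Y(t)}=\log\frac{\xi(x)}{\eta(y)}-\log\frac{\phi_\mu(e^{-mt})}{\phi_\nu(e^{-mt})}+o(1),
\]
while \eqref{eq:phi} shows that, as $\lambda\to0$,
\[
J(\phi_\mu(\lambda))=\int_{\phi_\nu(\lambda)}^{\phi_\mu(\lambda)}\frac{du}{\psi_\nu(u)}=\frac{1+o(1)}m\,\log\frac{\phi_\mu(\lambda)}{\phi_\nu(\lambda)} .
\]
These two relations prove (ii). Under (N), they prove that $Z_n$ converges and that
\begin{equation}\label{eq:rep}
\ell(Z_\infty)=\log\xi(x)-\log\eta(y)-mJ(0).
\end{equation}

Apply \eqref{eq:split} with $k=1$ to both colors. We find that $\ell(Z_\infty)$ is the sum of two independent variables, one of which is a difference of exponentials with density
\[
\frac{xy}{m(x+y)}\min\big(e^{xt/m},e^{-yt/m}\big),\qquad t\in\mathbb R .
\]
This density is strictly positive and Lipschitz, and convolution preserves both properties. The first assertion on the density of $Z_\infty$ follows.

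Suppose that $\mu$ has an exponential moment, and choose $C$ with $\PP(S_k>Ck)\le e^{-k}$ for all $k\ge1$. For $|\theta|\ge1$ take $k=\lfloor|\theta|\rfloor$. Conditioning on the walk in \eqref{eq:split}, we get
\[
\big|\bE e^{i\theta\ell(Z_\infty)}\big|\le\bE\prod_{j<k}\Big(1+\frac{m^2\theta^2}{S_j^2}\Big)^{-1/2}\le e^{-k}+\Big(1+\frac{m^2}{C^2}\Big)^{-k/2}.
\]
The characteristic function decays exponentially, so the density of $\ell(Z_\infty)$ is analytic in a strip.
\end{proof}

\begin{remark}
Divergence does occur with equal means. Let $r_0=1$, $c_0=1/3$, and $r_j=\exp(4^j)$, $c_j=2^{-j}$ for $j\ge1$. Let $\mu$ give mass $c_j/r_j$ to $r_j$ for odd $j$, let $\nu$ do so for even $j$, and put the remaining masses at $0$. Both means equal $m=2/3$. For $1/r_k\le u\le1/r_{k-1}$,
\[
\frac{\psi_\nu(u)-\psi_\mu(u)}u=\sum_j(-1)^jc_j\frac{1-e^{-ur_j}}{ur_j}=(-1)^{k+1}\frac23\,2^{-k}+O\Big(ur_{k-1}+\frac1{ur_k}\Big).
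\]
Hence $J(1/r_k)-J(1/r_{k-1})\sim(-1)^{k+1}m^{-2}2^{k-1}$, and $J$ oscillates between $-\infty$ and $+\infty$. By the preceding proof, $\liminf Z_n=0$ and $\limsup Z_n=1$ almost surely.
\end{remark}

We now prepare the proof of Theorem \ref{thm:main}; the means are equal to $m<\infty$. Set
\[
h_\mu(u)=\frac{m-\psi_\mu'(u)}u=\int r\,\frac{1-e^{-ur}}u\,\mu(dr)=\int_0^\infty e^{-uw}V_\mu'(w)\,dw=\int_0^\infty e^{-t}V_\mu(t/u)\,dt .
\]
Then $h_\mu(u)$ decreases, $uh_\mu(u)$ increases, and $\frac12V_\mu(1/u)\le h_\mu(u)\le V_\mu(1/u)$. Let
\[
g_{\mu,n}(\lambda):=G_{\mu,n}''(\lambda)=\frac{n}{a_n^2}\,h_\mu(\lambda/a_n)=\frac{h_\mu(\lambda/a_n)}{V(a_n)} .
\]
The concavity of $V$ gives
\begin{equation}\label{eq:gbounds}
g_{\mu,n}(\lambda)\le\frac{V(a_n/\lambda)}{V(a_n)}\le\max(1,1/\lambda),\qquad g_{\mu,n}(1)+g_{\nu,n}(1)\ge\frac12 .
\end{equation}
Since $g_{\mu,n}(\lambda)$ decreases and $\lambda g_{\mu,n}(\lambda)$ increases, these functions are equicontinuous on compact subsets of $(0,\infty)$. Call a subsequence \emph{good} if, along it, $g_{\mu,n}$ and $g_{\nu,n}$ converge locally uniformly to limits $g_\mu$ and $g_\nu$. By the Arzel\`a--Ascoli theorem, every subsequence contains a good one.

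The next proposition is the heart of the argument. It compares $\xi$ with $L_{\mu,n}$, and its analogue holds for $\eta$ and $L_{\nu,n}$.

\begin{proposition}\label{prop:one}
Along a good subsequence the following statements hold.
\begin{itemize}
\item[(a)] For each $t>0$, $L_{\mu,n}(t)$ converges weakly to a variable $L_\mu(t)$ with Laplace transform $e^{tG_\mu}$, where $G_\mu''=g_\mu$ and $G_\mu(0+)=G_\mu'(1)=0$. The limit is non-degenerate if and only if $g_\mu(1)>0$.
\item[(b)] Let $s_n/(mn)\to z>0$. Define $b_n$ by $\phi_\mu(1/b_n)=1/a_n$, and let $M_n=s_nb_n\psi_\mu(1/a_n)/m$. Then
\[
\frac{mn}{a_n}\log\frac{\xi(s_n)}{M_n}\to\frac{L_\mu(z)}z
\]
weakly. If $g_\mu(1)>0$, the limit is absolutely continuous and the convergence holds in total variation.
\end{itemize}
\end{proposition}

\begin{proof}
We use the continuity theorem in the following form: if $\bE e^{-\lambda T_n}$ has a finite limit for each $\lambda>0$, and this limit tends to $1$ as $\lambda\downarrow0$, then $T_n$ converges weakly to the law with that transform. (The left tails are uniformly smaller than any exponential. So every vague limit has the limiting transform, and thus has mass one.)

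(a) As $G_{\mu,n}(0)=G_{\mu,n}'(1)=0$,
\begin{equation}\label{eq:Gint}
G_{\mu,n}(\lambda)=-\int_0^1\min(\lambda,t)g_{\mu,n}(t)\,dt+\int_1^{\max(\lambda,1)}(\lambda-t)g_{\mu,n}(t)\,dt .
\end{equation}
By \eqref{eq:gbounds} and dominated convergence, $G_{\mu,n}$ tends to the function $G_\mu$ given by \eqref{eq:Gint} with $g_\mu$ in place of $g_{\mu,n}$. We have $|G_\mu(\lambda)|\le\lambda(1+|\log\lambda|)$ for $\lambda\le1$, and weak convergence follows. The limit is degenerate exactly when $g_\mu\equiv0$. By the two monotonicity properties, this means $g_\mu(1)=0$.

(b) Put $T_n=(\xi(s_n)-M_n)/b_n$ and
\[
F_n(\lambda)=\log\bE e^{-\lambda T_n}=-s_n\phi(\lambda/b_n)+\lambda s_n\psi(1/a_n)/m .
\]
Equation \eqref{eq:ode} gives $F_n'(1)=0$. Also, by \eqref{eq:Gint},
\[
F_n(1)=-\frac{s_n}m\Big(\frac m{a_n}-\psi(1/a_n)\Big)=-\frac{s_n}m\int_0^{1/a_n}uh(u)\,du=\frac{s_n}{mn}\,G_{\mu,n}(1).
\]
Differentiating \eqref{eq:ode}, we obtain
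\begin{equation}\label{eq:second}
-\phi''(\lambda)=\frac{\phi'(\lambda)\,\phi(\lambda)\,h(\phi(\lambda))}{m\lambda}.
\end{equation}
Hence, with $u=\phi(\lambda/b_n)$,
\[
F_n''(\lambda)=\frac{s_n\,\psi(u)\,u\,h(u)}{m^2\lambda^2}.
\]
By \eqref{eq:rv}, $u\sim\lambda/a_n$ locally uniformly in $\lambda$. So $\psi(u)\sim m\lambda/a_n$, and the monotonicity of $h(u)$ and of $uh(u)$ gives $h(u)\sim h(\lambda/a_n)$. It follows that $F_n''\to zg_\mu$ locally uniformly. In view of the values of $F_n$ and $F_n'$ at $1$, we get $F_n\to zG_\mu$ on $(0,\infty)$. Thus $T_n\to L_\mu(z)$ weakly. If $g_\mu(1)>0$, the convergence is in total variation by Lemmas \ref{lem:branch} and \ref{lem:tv}(a).

Finally $\xi(s_n)/M_n=1+\epsilon_nT_n$, where $\epsilon_n=m/(s_n\psi(1/a_n))\sim a_n/(mnz)\to0$. The functions $f_n(t)=(mn/a_n)\log(1+\epsilon_nt)$ satisfy $f_n(0)=0$ and $f_n'\to1/z$ locally uniformly. This gives the weak convergence, and Lemma \ref{lem:tv}(b) gives the rest.
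\end{proof}

Under (N), let $\Omega_0$ be the almost sure event on which \eqref{eq:slln} holds and $Z_n\to Z_\infty\in(0,1)$. Given $\calA_n$, the future of the urn is an RRU started from $(X_n,Y_n)$. By \eqref{eq:rep}, a version of $\calL(\ell(Z_\infty)|\calA_n)(\omega)$ is the law of
\begin{equation}\label{eq:cond}
\log\xi(s_n)-\log\eta(s_n')-mJ(0),\qquad s_n=X_n(\omega),\quad s_n'=Y_n(\omega),
\end{equation}
with $\xi(s_n)$ and $\eta(s_n')$ independent. We always use this version. Once $\omega\in\Omega_0$ is fixed, $s_n$, $s_n'$, $Z_n$ and $C_n$ are deterministic sequences.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\omega\in\Omega_0$, write $z=Z_\infty(\omega)$, and work along a good subsequence. We have $s_n\sim mnz$ and $s_n'\sim mn(1-z)$. Let $b_n,M_n$ and $b_n',M_n'$ be the constants of Proposition \ref{prop:one} for the two colors. By \eqref{eq:phi}, $\log(b_n/b_n')=mJ(1/a_n)$. Comparison with \eqref{eq:Cn} shows that
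\[
\log(M_n/M_n')-mJ(0)=\ell(C_n).
\]
So, by \eqref{eq:cond}, the conditional law of $\Xi_n=(mn/a_n)(\ell(Z_\infty)-\ell(C_n))$ is the law of
\[
\frac{mn}{a_n}\log\frac{\xi(s_n)}{M_n}-\frac{mn}{a_n}\log\frac{\eta(s_n')}{M_n'} .
\]
The two terms are independent and converge weakly. By \eqref{eq:gbounds}, at least one of them converges in total variation to an absolutely continuous law. Lemma \ref{lem:tv}(c) then shows that the conditional law of $\Xi_n$ converges in total variation to that of $L_\mu(z)/z-L_\nu(1-z)/(1-z)$, with independent terms.

Next, $(mn/a_n)(C_n-Z_\infty)=f_n(\Xi_n)$, where
\[
f_n(t)=\frac{mn}{a_n}\Big(C_n-\ell^{-1}\Big(\ell(C_n)+\frac{a_nt}{mn}\Big)\Big).
\]
Here $f_n(0)=0$, and $f_n'\to-z(1-z)$ locally uniformly because $C_n\to z$. By Lemma \ref{lem:tv}(b), the conditional law of $(mn/a_n)(C_n-Z_\infty)$ converges in total variation to the law of
\begin{equation}\label{eq:limit}
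zL_\nu(1-z)-(1-z)L_\mu(z).
\end{equation}

On the other hand, for any $z\in(0,1)$ the law $\Pi_n(z)$ is self-decomposable, since $V_\mu'(w)/w$ and $V_\nu'(w)/w$ decrease. By Proposition \ref{prop:one}(a), it converges weakly to the non-degenerate law of \eqref{eq:limit}. By Lemma \ref{lem:tv}(a), this law is absolutely continuous and the convergence holds in total variation. Since every subsequence contains a good one, both assertions are proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Fix $\omega\in\Omega_0$ and write $z=Z_\infty(\omega)$. There are three steps.

\smallskip
\noindent\emph{First step: the limit under {\rm(R)}.} If $\alpha=2$, restrict to an arbitrary subsequence along which $V_\mu(a_n)/V(a_n)$ converges, and call the limit $p$. In all cases
\[
V_\mu(ta_n)/V(a_n)\to pt^{2-\alpha},\qquad t>0 ;
\]
for $\alpha=2$ this follows from $|V_\mu(ta_n)-V_\mu(a_n)|\le|V(ta_n)-V(a_n)|$. We have $V_\mu(ta_n)\le\max(1,t)V(a_n)$. So dominated convergence in the last formula for $h_\mu$ gives
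\[
g_{\mu,n}(\lambda)\to p\,\Gamma(3-\alpha)\lambda^{\alpha-2},
\]
and the same holds for $\nu$ with $1-p$ in place of $p$. By equicontinuity, the sequence is good.

If $\alpha=1$, then $G_\mu(\lambda)=p(\lambda\log\lambda-\lambda)$. So \eqref{eq:limit} has law $\Pi(z)$, and this case is complete. If $\alpha>1$, then $G_\mu(\lambda)=p\gamma(\lambda^\alpha-\alpha\lambda)$, and the law of \eqref{eq:limit} is $\Pi(z)$ translated by $z(1-z)(1-2p)\alpha\gamma$.

\smallskip
\noindent\emph{Second step: change of centering for $\alpha>1$.} Definition \eqref{eq:Cn} can be rewritten as
\[
\ell(C_n)-\ell(Z_n)=\int_0^{1/a_n}\Big(\frac{uh_\nu(u)}{\psi_\nu(u)}-\frac{uh_\mu(u)}{\psi_\mu(u)}\Big)du .
\]
Choose $\delta\in(2-\alpha,1)$. Potter's bounds and \eqref{eq:gbounds} give $g_{\mu,n}(\lambda)\le C\lambda^{-\delta}$ for $\lambda\le1$ and large $n$. Therefore
\[
\frac{mn}{a_n}\int_0^{1/a_n}\frac{uh_\mu(u)}{\psi_\mu(u)}\,du=(1+o(1))\int_0^1g_{\mu,n}(\lambda)\,d\lambda\to p\alpha\gamma ,
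\]
and similarly for $\nu$. Thus $(mn/a_n)(C_n-Z_n)\to z(1-z)(1-2p)\alpha\gamma$, which is the translation found in the first step. By Lemma \ref{lem:tv}(b), the conditional law of $(mn/a_n)(Z_n-Z_\infty)$ converges in total variation to $\Pi(z)$. This settles the case $1<\alpha<2$.

For $\alpha=2$, the law $\Pi(z)$ is centered Gaussian with variance
\[
z(1-z)\big((1-z)p+z(1-p)\big)=\lim\sigma_n^2/a_n^2>0 .
\]
After division by $\sigma_n/a_n$, the limit is $N(0,1)$ whichever subsequence was chosen.

\smallskip
\noindent\emph{Third step: necessity of {\rm(R)}.} Up to a translation, $\Pi_n(z)$ is the law of $\Lambda(n)/a_n$, where $\Lambda$ is a L\'evy process which does not depend on $n$. It has no Gaussian part, and its L\'evy measure $\varrho$ satisfies
\begin{align*}
\Sigma^+(t)&:=\int_0^tw^2\varrho(dw)=(1-z)z^2\,V_\nu(t/z),\\
\Sigma^-(t)&:=\int_{-t}^0w^2\varrho(dw)=z(1-z)^2\,V_\mu(t/(1-z)).
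\end{align*}
Suppose that $\calL(Z_\infty|\calA_n)(\omega)$, centered and scaled, has a non-degenerate weak limit. The distance $\dtv$ is invariant under affine bijections. So, by Theorem \ref{thm:main}, $\Lambda(n)/\beta_n-d_n$ has a non-degenerate weak limit for some constants $\beta_n>0$ and $d_n$. As $\Lambda(n)$ is a sum of $n$ i.i.d.\ variables, this limit is stable with some index $\alpha\in(0,2]$, and $\beta_n\to\infty$, $\beta_{n+1}/\beta_n\to1$. Weak convergence of infinitely divisible laws entails convergence of their canonical measures \cite[Chapter XVII]{Feller}. Hence there are constants $c>0$ and $c^\pm\ge0$ such that, for all $t,t'>0$,
\begin{align*}
n\beta_n^{-2}\big(\Sigma^+(t\beta_n)+\Sigma^-(t\beta_n)\big)&\to c\,t^{2-\alpha},\\
n\beta_n^{-2}\big(\Sigma^\pm(t\beta_n)-\Sigma^\pm(t'\beta_n)\big)&\to c^\pm\big(t^{2-\alpha}-(t')^{2-\alpha}\big).
\end{align*}

If $\alpha<2$, we let $t'\to0$ and get $n\beta_n^{-2}\Sigma^\pm(t\beta_n)\to c^\pm t^{2-\alpha}$, with $c^++c^-=c$. Hence, for some $p\in[0,1]$,
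\[
V_\mu(t\beta_n)/V(\beta_n)\to pt^{2-\alpha},\qquad V_\nu(t\beta_n)/V(\beta_n)\to(1-p)t^{2-\alpha}.
\]
If $\alpha=2$, the first limit gives $\liminf n\beta_n^{-2}V(\beta_n)>0$, and the second gives $n\beta_n^{-2}(V(t\beta_n)-V(\beta_n))\to0$. Hence $V(t\beta_n)/V(\beta_n)\to1$.

The functions $V_\mu$ and $V_\nu$ are monotone and $\beta_{n+1}/\beta_n\to1$, so in both cases these limits persist when $\beta_n$ is replaced by a continuous parameter. The concavity of $V$ forces $\alpha\ge1$. Thus (R) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
(i) Condition (N) holds by \eqref{eq:LlogL}. Since $V_\mu(t)\to\mu_2$ and $V_\nu(t)\to\nu_2$, condition (R) holds with $\alpha=2$, and $\sigma_n^2/(m^2n)\to HZ_\infty(1-Z_\infty)>0$. Now apply Theorem \ref{thm:all} and Lemma \ref{lem:tv}(b).

(ii) Suppose first that (N) holds. We have $a_n^2/n=V(a_n)\to\infty$. The event $\{\sqrt n|Z_n-Z_\infty|\le t\}$ confines $(mn/a_n)(C_n-Z_\infty)$ to an $\calA_n$-measurable interval of length $2tm\sqrt n/a_n\to0$. By the two assertions of Theorem \ref{thm:main}, its conditional probability tends to $0$.

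If (N) fails, then $Z_\infty$ is the constant $0$ or the constant $1$, by Theorem \ref{thm:limit}. By \eqref{eq:slln} and \eqref{eq:loggrowth}, $|Z_n-Z_\infty|\ge\min(X_n,Y_n)/D_n=n^{-o(1)}$. So $K_n$ is a point mass which escapes to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
\emph{First step: cumulants.} By \eqref{eq:phi},
\[
\log\frac{\phi(\lambda)}\lambda=\int_{\phi(\lambda)}^1\Big(\frac m{\psi(u)}-\frac1u\Big)du .
\]
So \eqref{eq:LlogL} shows that $\phi_\mu'(0)$ and $\phi_\nu'(0)$ are finite and positive, with ratio $e^{mJ(0)}$. Put $\bar\xi=\xi/\phi_\mu'(0)$ and $\bar\eta=\eta/\phi_\nu'(0)$. By \eqref{eq:cond}, the conditional law of $Z_\infty$ is that of $\bar\xi(s_n)/(\bar\xi(s_n)+\bar\eta(s_n'))$.

The Laplace exponent $\bar\phi$ of $\bar\xi(1)$ satisfies \eqref{eq:second}, with $\bar\phi'(0)=1$. Moreover $h(u)=\mu_2-\mu_3u/2+o(u)$. We first obtain $-\bar\phi''(0+)=k_{\mu,2}$, and then
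\begin{align*}
-\bar\phi''(\lambda)&=\frac1m(1-k_{\mu,2}\lambda)\Big(1-\frac{k_{\mu,2}\lambda}2\Big)\Big(\mu_2-\frac{\mu_3\lambda}2\Big)+o(\lambda)\\
&=k_{\mu,2}-k_{\mu,3}\lambda+o(\lambda).
\end{align*}
The left side is the Laplace transform of $w^2$ times the L\'evy measure of $\bar\xi(1)$. By monotone convergence, $\bar\xi(s)$ has a finite third moment, and its first three cumulants are $s$, $sk_{\mu,2}$ and $sk_{\mu,3}$.

\smallskip
\noindent\emph{Second step: one color.} Let $\nn_v$ be the density of $N(0,v)$. For i.i.d.\ summands with a density and a finite third moment, the density of the standardized sum of $k$ terms equals $\nn_1-\frac{\rho_3}{6\sqrt k}\nn_1'''+o(k^{-1/2})$ in $L^1$, where $\rho_3$ is the skewness of one summand \cite[Theorem 19.5]{BR}. Now $\bar\xi(s)$ is a sum of $\lfloor s\rfloor$ independent copies of the absolutely continuous variable $\bar\xi(1)$ and of an independent remainder. After standardization the remainder is centered and has variance $O(1/s)$, so it alters the expansion by $O(1/s)$ in $L^1$. The expansion therefore holds for $\bar\xi(s)$, with $k=s$, as $s\to\infty$ through the reals. The same is true of $\bar\eta$.

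\smallskip
\noindent\emph{Third step: the ratio.} Fix $\omega\in\Omega_0$. In this step $z=Z_n(\omega)$, which stays in a compact subset of $(0,1)$, and $\epsilon=D_n(\omega)^{-1/2}$. The functions $v,\chi,\kappa$ are evaluated at $z$. Put
\[
A=\epsilon(\bar\xi(s_n)-s_n),\quad B=\epsilon(\bar\eta(s_n')-s_n'),\quad P=(1-z)A-zB,\quad Q=A+B .
\]
The conditional law of $\sqrt{D_n}(Z_\infty-Z_n)$ is the law of $P/(1+\epsilon Q)$. The variable $P$ has variance $v$ and third cumulant $\epsilon\kappa$, and $\mathrm{Cov}(P,Q)=\chi$.

Multiplying the two expansions of the second step, we see that $(P,Q)$ has density $f_0+\epsilon f_1+o(\epsilon)$ in $L^1(\mathbb R^2)$. Here $f_0$ is the centered Gaussian density with the covariance of $(P,Q)$, and $f_1$ is its third cumulant correction, equal to $f_0$ times a cubic polynomial with bounded coefficients. In particular,
\[
\int f_1(t,q)\,dq=-\frac\kappa6\,\nn_v'''(t),\qquad\int qf_0(t,q)\,dq=\frac\chi v\,t\,\nn_v(t).
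\]
The region $|q|>1/(2\epsilon)$ has mass $o(\epsilon)$. So, up to $o(\epsilon)$ in $L^1$, the density of $P/(1+\epsilon Q)$ at $t$ is
\[
\int_{|q|\le1/(2\epsilon)}(1+\epsilon q)\,(f_0+\epsilon f_1)\big(t(1+\epsilon q),q\big)\,dq .
\]
Expand the integrand in $\epsilon$. Since $\frac12\le1+\epsilon q\le\frac32$, the second order remainder is at most $\epsilon^2$ times a fixed polynomial times a fixed Gaussian function of $(t,q)$. The density is therefore
\[
\nn_v(t)+\epsilon\Big(-\frac\kappa6\,\nn_v'''(t)+\frac\chi v\big(t^2\nn_v(t)\big)'\Big)+o(\epsilon)\qquad\text{in }L^1 .
\]
At $t=u\sqrt v$, the coefficient of $\epsilon$ equals
\[
\nn_v(t)\Big(\frac{\kappa}{6v^{3/2}}(u^3-3u)-\frac{\chi}{v^{1/2}}(u^3-2u)\Big).
\]
Thus the distance in the statement is $\epsilon\Delta(Z_n)+o(\epsilon)$. The limit follows from \eqref{eq:slln} and the continuity of $\Delta$.

Finally, $\Delta(z)=0$ requires $\kappa(z)=0$, which happens at only one point of $(0,1)$. Since $Z_\infty$ has a density, $\Delta(Z_\infty)>0$ almost surely.
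\end{proof}

\section{A final remark on reducible urns}
The exponential factor in \eqref{eq:split} is also present when a draw may add balls of several colors. Consider an urn with $d$ colors in which a draw of color $k$ adds the $k$-th row of an independent copy of a non-negative random matrix $\mathbf D$. Assume that $\bE\|\mathbf D\|\log^+\|\mathbf D\|<\infty$, and that $\bE\mathbf D$ has an eigenvalue $\lambda>0$ with a strictly positive right eigenvector $\mathbf u$. Let $\mathcal C_1,\dots,\mathcal C_r$ be the closed irreducible classes of colors. Let $\mathbf v_j$ be the left eigenvector for $\lambda$ which is a probability vector carried by $\mathcal C_j$.

Zhang \cite[Theorem 2.3]{Zhang22} proves that, from any non-zero initial state, the composition satisfies
\begin{equation}\label{eq:zhang}
\mathbf Y_n/n\to\lambda\sum_{j=1}^r\varpi_j\mathbf v_j\quad\text{almost surely,}
\end{equation}
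where $(\varpi_1,\dots,\varpi_r)$ is a random probability vector. For $r\ge2$, and with all colors present initially, he shows that the $\varpi_j$ have no point masses if second moments are finite. He conjectures that $L\log L$ is enough, and that the $\varpi_j$ have densities with full support. This is the case.

\begin{proposition}
If $r\ge2$ and all colors are present initially, then $(\varpi_1,\dots,\varpi_{r-1})$ has a density which is positive almost everywhere on the simplex.
\end{proposition}

\begin{proof}
Let color $k$ be drawn at rate $Y_k(t)$, starting for the moment from any non-zero state. By \eqref{eq:zhang}, the $n$-th draw occurs at a time asymptotic to $\lambda^{-1}\log n$. Hence $M(t)=\mathbf Y(t)\mathbf u$ satisfies $\log M(t)\sim\lambda t$. Write $\theta_k=(\mathbf{Du})_k$, so that $\bE\theta_k=\lambda u_k$, and let
\[
\rho(s)=\sum_k\bE\big(\theta_k\min(\theta_k/s,1)\big).
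\]
This function decreases, and the $L\log L$ condition gives $\int_1^\infty\rho(s)\,ds/s<\infty$. So $\int_0^\infty\rho(M(t))\,dt<\infty$ almost surely.

For $a\ge0$, both $a-\log(1+a)$ and $\log^2(1+a)$ lie between $0$ and $a\min(a,1)$. Also $Y_k\le M/u_k$. Hence the drift of $\log M(t)-\lambda t$, and the rate of the predictable quadratic variation of its martingale part, are bounded in modulus by a constant times $\rho(M(t))$. Therefore $\log M(t)-\lambda t$ has a finite limit. By \eqref{eq:zhang},
\[
e^{-\lambda t}\mathbf Y(t)\to\sum_jW_j\mathbf v_j,\qquad \mathbf W=(W_1,\dots,W_r)\ne0,\qquad \varpi_j=\frac{W_j}{W_1+\dots+W_r}.
\]

By the branching property, $\mathbf W$ is distributed as a sum of independent vectors $\mathbf W^{(k)}$, where $\mathbf W^{(k)}$ is generated by the initial balls of color $k$. Splitting at the first draw gives $\mathbf W^{(k)}=e^{-\lambda T}\mathbf W'$, with $T$ exponential and independent of $\mathbf W'$. In particular, $0$ belongs to the support of each $\mathbf W^{(k)}$.

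Choose $k_j\in\mathcal C_j$ for each $j$. Since $\mathcal C_j$ is closed, only the $j$-th coordinate $w_j$ of $\mathbf W^{(k_j)}$ is non-zero. The factorization shows that $w_j$ has a density, which is positive on $(0,\operatorname{ess\,sup}w_j)$. The variable $w_j$ is infinitely divisible and not constant, hence unbounded. Thus $\sum_j\mathbf W^{(k_j)}$ has a strictly positive density on $(0,\infty)^r$. The remaining summands form an independent non-negative vector with $0$ in its support, so $\mathbf W$ also has a strictly positive density on $(0,\infty)^r$. The change of variables from $\mathbf W$ to $(\varpi_1,\dots,\varpi_{r-1},W_1+\dots+W_r)$ completes the proof.
\end{proof}

\end{document}
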